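\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\epsilon}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title{Higher-order terms for invariant densities\\ of metastable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a small perturbation merges the ergodic components of a piecewise expanding interval map, the new invariant density is close to a convex combination of the old ones. We bound the error, and for smooth families we compute the next term, which is a Birkhoff sum along the critical orbits. This answers a question of Gonz\'alez Tokman, Hunt and Wright. The expansion also holds when critical orbits fall into the holes, where the hole ratio can give the wrong limit. The error is $O(\ep\log(1/\ep))$ if the critical orbits are finite, but in general it can tend to zero arbitrarily slowly.
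\end{abstract}

\section{Introduction}

A metastable system has several regions of phase space that orbits leave only rarely. A basic deterministic model starts from a piecewise expanding interval map $T$ with two invariant intervals $I_1,I_2$, each carrying one absolutely continuous invariant probability measure (ACIM) $\mu_i$. A perturbation $T_\ep$ opens holes $H_{ij}=I_i\cap T_\ep^{-1}I_j$ and has a single ACIM $\mu_\ep$. Gonz\'alez Tokman, Hunt and Wright \cite[Theorem~1]{GHW} proved that, under conditions recalled in \S\ref{S:model}, the density of $\mu_\ep$ converges in $L^1$ to that of
\[
\al\mu_1+(1-\al)\mu_2,\qquad\text{where }\ \frac{\al}{1-\al}=\lim_{\ep\to0}\frac{\mu_2(H_{21})}{\mu_1(H_{12})}.
\]
Their proof uses compactness and gives no rate. They posed the problem of describing $\mc R(\ep)=\mu_\ep(I_1)-\al$, which they expected not to be differentiable at $0$ in general. This problem is the subject of the present paper.

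Two examples show what can happen. First, let $T$ act on $[-1,1]$ by
\begin{equation}\label{E:ex1}
T(x)=\begin{cases}(3x+1)/2,& x<-1/3,\\ 3x,&|x|<1/3,\\ (3x-1)/2,&x>1/3.\end{cases}
\end{equation}
Define $T_\ep$ by moving the discontinuities to $-1/3+\ep$ and $1/3-2\ep$. We will see that
\begin{equation}\label{E:ex1res}
\mu_\ep([-1,0])=\frac23+\frac29\Big(\frac1{\log(3/2)}-\frac1{\log3}\Big)\,\ep\log\frac1\ep+O(\ep).
\end{equation}
Informally, the perturbation deposits a thin excess of mass at the fixed point $0$ and leaves thin deficits at $\pm1$. The holes do not feel these until they have spread out, which takes about $\log(1/\ep)/\log 3$ and $\log(1/\ep)/\log(3/2)$ steps respectively.

Second, join two copies of $x\mapsto3x+\theta \bmod 1$ by two holes of length $\ep$. For irrational $\theta$ the theorem of \cite{GHW} applies, with $\al=1/2$. Now the excess mass travels along an infinite orbit, and it may pass over a hole while it is still concentrated. As a result, for almost every $\theta$ the remainder is \emph{not} $O(\ep\log(1/\ep))$. Thus Keller's estimate for perturbations of a mixing map \cite{Keller} does not extend to metastable systems.

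Theorem~\ref{thm1} gives an error bound under the hypotheses of \cite{GHW}, in terms of the recurrence of the critical orbits of $T$. Our main result, Theorem~\ref{thm2}, treats smooth families with any number of invariant sets. It finds both the limit and the next term, and it dispenses with the assumptions of \cite{GHW} on returns to the holes, positivity at the holes and behavior at the boundary. Theorem~\ref{thm3} shows that the recurrence term in these results cannot be omitted. No Markov partition or mixing is needed. The proofs correct each initial density by following the displaced mass until it has spread out. The corrected densities are almost invariant in the variation norm, which is strong enough to control the flow through the holes.

The limit theorem of \cite{GHW} has been extended in several directions. Dolgopyat and Wright \cite{DW} obtained a limiting Markov chain on several states, under the same three assumptions. There are versions for intermittent maps \cite{BV}, random maps \cite{GP,MV}, countable Markov systems \cite{Tanaka}, and maps for which one state shrinks to a point \cite{BK}. These works identify limits. We know of no earlier determination of $\mc R(\ep)$, or of the limiting weights for general non-Markov maps whose critical orbits enter the holes. Keller and Liverani \cite{KL} showed how returns to a hole correct escape and exchange rates to first order. They also rescaled by $\ep$ near a boundary fixed point, and our tangent map develops that device.

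We also use ideas from linear response for mixing unimodal maps. The description of a density by its jumps is due to Baladi \cite{Baladi}, and the series in \eqref{E:J0} is the transversality functional of Baladi and Smania \cite{BS}. De Lima and Smania \cite{dLS} and Contreras \cite{Contreras} followed displaced mass along the critical orbit and obtained Birkhoff sums of logarithmic length. Their setting has a uniform spectral gap. Here the gap is $O(\ep)$, so the flow between components must be computed beyond first order in $\ep$.

Our arguments are one-dimensional. We do not address the other problem raised in \cite{GHW}, the extension to higher dimensions.

\section{Statement of results}

Let $I$ be a compact interval. Functions on $I$ are extended by zero to $\R$ and identified when equal almost everywhere. We write $|f|_1$ and $|f|_\infty$ for the Lebesgue norms, and $\|f\|$ for the total variation of the distributional derivative $Df$. On the space $BV$ of functions on $I$ with $\|f\|<\infty$, this norm dominates the other two up to a constant.

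\subsection{The initial system and its perturbations}\label{S:model}

The map $T=T_0:I\to I$ has a critical set $\C=\{c_0<\dots<c_q\}$, where $I=[c_0,c_q]$. On $A_k=[c_{k-1},c_k]$ it is given by a branch $T_k$, so it may have two values at a critical point. The perturbation $T_\ep:I\to I$ has critical points $c_{k,\ep}$, intervals $A_{k,\ep}$ and branches $T_{k,\ep}$, $1\le k\le q$.

\begin{enumerate}
\item[(P)] \emph{Size of the perturbation.}\\
The branches are $C^2$ diffeomorphisms of $\R$, and there are $\lam>1$ and $K_0$ such that, for $\ep\geq0$,
\begin{gather*}
\lam\le|T_{k,\ep}'|\le K_0,\qquad |T_{k,\ep}''|\le K_0,\\
|c_{k,\ep}-c_k|\le K_0\ep,\qquad \|T_{k,\ep}-T_k\|_{C^1}\le K_0\ep .
\end{gather*}
\end{enumerate}
No continuity in $\ep$ is required. Every family considered in \cite{GHW} satisfies (P), once the branches are suitably extended and each map is labelled by its distance from $T$.

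\begin{enumerate}
\item[(I1)] \emph{Ergodic components.}\\
$I=I_1\cup\dots\cup I_m$, where the $I_i$ are finite unions of intervals, have disjoint interiors, and are $T$-invariant up to finite sets. Each $T|_{I_i}$ has exactly one ACIM $\mu_i$, with density $\phi_i$.
\end{enumerate}

A \emph{path} of length $n$ from $x_0$ is a word $\omega=(k_0,\dots,k_{n-1})$ such that $x_j\in A_{k_j}$ for $j<n$, where $x_{j+1}=T_{k_j}x_j$. Put $\Lam_\omega=\prod_j|T_{k_j}'(x_j)|$ and $\Theta_n=\sup_{x_0}\sum_\omega\Lam_\omega^{-1}$, the sum being over these paths.

\begin{enumerate}
\item[(E)] \emph{Expansion outweighs branching.}\\
$\Theta_n<1$ for some $n$.
\end{enumerate}
Since $\Theta_n$ is submultiplicative, it then decays exponentially. This is a variant of the harmonic mean conditions on slopes studied in \cite{EG}. It follows from either alternative of condition (I4) in \cite{GHW}. If $\inf|T'|>2$, then $\Theta_1<1$. If no interior critical point is periodic, a path meets each of them at most once, so $\Theta_n\le2^q\lam^{-n}$.

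We assume (P), (I1) and (E) throughout. The holes are $H_{ij}=I_i\cap T_\ep^{-1}I_j$ for $i\ne j$, and $H$ is their union.

The next three conditions come from \cite{GHW} and are assumed only in Theorem~\ref{thm1}. In them $m=2$, the sets $I_1,I_2$ are the intervals to the left and right of a point $b$, and $H_0=T^{-1}\{b\}\setminus\{b\}\subset\C$.

\begin{enumerate}
\item[(I2)] \emph{No returns.} $T^n\C\cap H_0=\emptyset$ for all $n\ge1$.
\item[(I3)] \emph{Positivity.} $\phi_i$ is bounded away from zero near $H_0\cap I_i$ in $I$.
\item[(P2)] \emph{No holes at the boundary.} If $b\notin\C$, then $T_\ep b=b$. If $b\in\C$, then $b$ is critical for every $T_\ep$, and $T(b-)<b<T(b+)$.
\end{enumerate}
In \cite{GHW}, (I3) is stated as positivity at $H_0$, where the densities are shown to be continuous.

\subsection{Critical orbits and the tangent map}\label{S:tangent}

A \emph{germ} $\ga=(x,\vs)$, with $\vs=\pm1$, is a point $x$ approached within $I$ from the right ($+$) or from the left ($-$). The map $T$ is single-valued on germs. Functions are evaluated at germs by taking one-sided limits.

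Start with the set consisting of $\C$ and the boundary points of the $I_i$. Whenever the orbit of a germ at this set returns to it, add the points visited before the first return. Call the resulting finite set $Z$. Each germ at $Z$ is either mapped to a germ at $Z$, or is \emph{free}, meaning that its orbit never meets $Z$ again. Free germs lie at critical points, because a noncritical boundary point is mapped to a boundary point.

Let $\Gamma$ be the nonempty finite set of germs at $Z$ that are free or periodic. For $\ga\in\Gamma$, let $x_{\ga,n}$ be the base point of $T^n\ga$, and let $\Lam_{\ga,n}=|(T^n)'(\ga)|$. With $d(x)=\dist(x,Z\setminus\{x\})$, define
\begin{align*}
N_\ga(\ep)&=\min\{n:\ \ep\Lam_{\ga,n}\ge1\},\\
\eta(t)&=\max\{\Lam_{\ga,n}^{-1}:\ \ga\in\Gamma,\ n\ge1,\ t\Lam_{\ga,n}\ge d(x_{\ga,n})\}.
\end{align*}
The function $\eta$ depends only on the initial system. It is nondecreasing, and $\eta(t)\to0$ as $t\to0$ because $d>0$. Considering the first admissible $n$ for each $\ga$, we find that for small $t$
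\begin{equation}\label{E:eta}
C^{-1}t\le\eta(t)\le t\big/\min\{d(x_{\ga,n}):\ \ga\in\Gamma,\ n\le C\log(1/t)\}.
\end{equation}
In particular, $\eta(t)=O(t)$ if the critical orbits are finite.

The remaining definitions are needed for Theorem~\ref{thm2}, and use one more assumption.
\begin{enumerate}
\item[(S)] \emph{Smooth family.}\\
For $\ep\ge0$, the maps $(\ep,x)\mapsto T_{k,\ep}(x)$ are $C^3$ and the maps $\ep\mapsto c_{k,\ep}$ are $C^2$.
\end{enumerate}
Let $v_k$ and $\dot c_k$ be their $\ep$-derivatives at $\ep=0$, and let $v=v_k$ on $A_k$.

For $z\in Z$ we use the coordinate $x=z+\ep u$, with $u$ restricted to a half-line if $z\in\partial I$. For all but at most one $u$, there is a single $k$ such that $z+\ep u\in A_{k,\ep}$ for all small $\ep>0$. The \emph{tangent map} is the piecewise affine map
\[
\hat T(z,u)=\big(T_kz,\ T_k'(z)u+v_k(z)\big).
\]
If $T_kz\notin Z$, then the germ of $A_k$ at $z$ is a free germ $\ga$, and we say that the orbit \emph{ends at} $\ga$. If an orbit $(z_n,u_n)$ stays over $Z$ and $|u_n|\to\infty$, there is a unique periodic $\ga\in\Gamma$ with $(z_n,\sgn u_n)=T^n\ga$ for large $n$. Again we say that the orbit ends at $\ga$. Let $B_\ga\subset Z\times\R$ be the set of points whose orbits end at $\ga$.

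Let $\L_\ep$ be the transfer operator of $T_\ep$, and let $\phi$ be a linear combination of the $\phi_i$. Lemma~\ref{L:source} shows that
\[
\hat\sig_\phi(z,u)=\lim_{\ep\to0}(\L_\ep\phi-\phi)(z+\ep u)
\]
exists locally in $L^1(du)$ and is a step function of compact support. For a free germ $\ga=(c,\vs)$, set
\begin{equation}\label{E:J0}
J^0_\ga(\phi)=-\vs\Big(\dot c\,\phi(c,\sgn\dot c)+\phi(\ga)\sum_{n\ge0}\frac{v(T^n\ga)}{(T^{n+1})'(\ga)}\Big),
\end{equation}
where the first term is zero if $\dot c=0$. For periodic $\ga$, set $J_\ga^0=0$. The rate at which the perturbation sends signed mass along the orbit of $\ga$ is
\[
J_\ga(\phi)=J_\ga^0(\phi)+\int_{B_\ga}\hat\sig_\phi\,du .
\]
Finally, let $Q$ be the $m\times m$ matrix with zero row sums and
\[
Q_{ij}=\sum_{\ga\in\Gamma}J_\ga(\phi_i)\,1_{I_j}(\ga),\qquad i\ne j.
\]

\subsection{Main results}

Below, $C$ and $K$ are constants independent of $\ep$, and $\ep>0$ is sufficiently small.

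\begin{thm}[\textbf{Rate of approximation}]\label{thm1}
Assume (I2), (I3), (P2) and $\leb(H)>0$. Then $T_\ep$ has a unique ACIM, and its density satisfies
\[
\big|\phi_\ep-\al_\ep\phi_1-(1-\al_\ep)\phi_2\big|_1\le C\Big(\ep\log\frac1\ep+\eta(K\ep)\Big),
\]
where $\al_\ep=\mu_2(H_{21})\big/\big(\mu_1(H_{12})+\mu_2(H_{21})\big)$.
\end{thm}

The right side tends to zero, so this contains \cite[Theorem~1]{GHW}. The holes may be arbitrarily small compared with $\ep$, and $\al_\ep$ need not converge.

\begin{thm}[\textbf{Expansion of the invariant measure}]\label{thm2}
Assume (S), and suppose that $Q$ has rank $m-1$. Then there is a unique probability vector $p$ with $pQ=0$, and $T_\ep$ has a unique ACIM $\mu_\ep=\phi_\ep\,dx$. With $\phi_*=\sum p_i\phi_i$ and $\mu_*=\phi_*\,dx$, we have
\[
|\phi_\ep-\phi_*|_1\le C\Big(\ep\log\frac1\ep+\eta(K\ep)\Big).
\]
Moreover, for every $f$ that is Lipschitz on each component of $I\setminus Z$,
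\begin{equation}\label{E:main}
\mu_\ep(f)=\mu_*(f)+\ep\sum_{\ga\in\Gamma}J_\ga(\phi_*)\sum_{n=1}^{N_\ga(\ep)}\big(f(T^n\ga)-\mu_*(f)\big)+O\big(\eta(K\ep)\big).
\end{equation}
\end{thm}

\begin{remark}\label{R:Q}
If the holes shrink to points of $Z\setminus TZ$, as they do under (I2) and (P2), then $Q_{ij}=\lim\mu_i(H_{ij})/\ep$; see \S\ref{S:props}. These are the rates used in \cite{DW}. For $m=2$ the rank condition then says that at least one of the $\mu_i(H_{ij})$ is of exact order $\ep$.
\end{remark}

Taking $f=1_{I_j}$ gives the higher-order term asked for in \cite{GHW}:
\begin{equation}\label{E:weights}
\mu_\ep(I_j)-p_j=\ep\sum_{\ga\in\Gamma}J_\ga(\phi_*)\big(1_{I_j}(\ga)-p_j\big)N_\ga(\ep)+O\big(\eta(K\ep)\big).
\end{equation}

\begin{cor}[\textbf{The logarithmic term}]\label{cor}
In Theorem~\ref{thm2}, suppose that the limits $\chi_\ga=\lim\frac1n\log\Lam_{\ga,n}$ exist, and put
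\[
\kappa_j=\sum_{\ga\in\Gamma}J_\ga(\phi_*)\big(1_{I_j}(\ga)-p_j\big)/\chi_\ga .
\]
\begin{enumerate}
\item[(a)] If the critical orbits are finite, then $\mu_\ep(I_j)=p_j+\kappa_j\ep\log(1/\ep)+O(\ep)$.
\item[(b)] Suppose that for each $\ga\in\Gamma$,
\[
\lim_{r\to0}\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\log^+\frac r{d(x_{\ga,n})}=0 .
\]
Then for every $a>0$, the values of $\log(1/\ep)$ for which
\[
\Big|\frac{\mu_\ep(I_j)-p_j}{\ep\log(1/\ep)}-\kappa_j\Big|>a
\]
form a set of asymptotic density zero.
\end{enumerate}
\end{cor}

By the ergodic theorem, a $\mu_i$-typical orbit has a Lyapunov exponent and satisfies the condition in (b).

\subsection{Examples}

In these examples $I_1=[-1,0]$, $I_2=[0,1]$ and $\phi_i=1_{I_i}$. Only critical points move, so $v=0$.

\subsubsection*{Failure of differentiability.}
The family \eqref{E:ex1} satisfies all the hypotheses of \cite{GHW}. The set $\Gamma$ consists of the four fixed germs at $0$ and $\pm1$. For $\phi=a_1\phi_1+a_2\phi_2$, the nonzero parts of $\hat\sig_\phi$ are
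\begin{gather*}
\hat\sig_\phi(0,\cdot)=\tfrac23a_11_{(0,3/2)}+\tfrac23a_21_{(-3,0)},\\
\hat\sig_\phi(-1,\cdot)=-\tfrac13a_11_{(0,3)},\qquad \hat\sig_\phi(1,\cdot)=-\tfrac13a_21_{(-6,0)}.
\end{gather*}
Over these points $\hat T$ multiplies $u$ by $3$ or by $3/2$. Hence $Q_{12}=1$, $Q_{21}=2$ and $p=(2/3,1/3)$. Also, $J_\ga(\phi_*)$ is $2/3$ for the germs at $0$ and $-2/3$ for those at $\pm1$. Corollary~\ref{cor}(a) gives \eqref{E:ex1res}, so $\mc R$ is not even Lipschitz at $0$.

\subsubsection*{Slow convergence.}
For $\theta\in(0,1)$, let $\tau(x)\in[0,1)$ be $3x+\theta\bmod1$, and let $h=(1-\theta)/3$. Set $T=\tau-1$ on $I_1$ and $T=\tau$ on $I_2$. Define $T_\ep$ by moving the critical point $h$ to $h-\ep$, and $h-1$ to $h-1+\ep$. If $\theta$ is irrational, then $0$ is not periodic for $\tau$, and all the hypotheses of \cite{GHW} hold, with $\al_\ep=1/2$. Write $\mc R_\theta(\ep)=\mu_\ep(I_1)-1/2$.

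\begin{thm}[\textbf{The recurrence term is needed}]\label{thm3}\leavevmode
\begin{enumerate}
\item[(a)] If $\zeta(\ep)>0$ tends to $0$ with $\ep$, then $\limsup_{\ep\to0}|\mc R_\theta(\ep)|/\zeta(\ep)=\infty$ for a residual set of $\theta$.
\item[(b)] For almost every $\theta$,
\[
\limsup_{\ep\to0}\frac{|\mc R_\theta(\ep)|}{\ep\log(1/\ep)\,(\log\log(1/\ep))^{s}}=\begin{cases}\infty,&s\le1,\\0,&s>1.\end{cases}
\]
\end{enumerate}
\end{thm}

\subsubsection*{Failure of the hole ratio.}
Take the preceding $T$ with $\theta=1/4$, so that $\tau$ exchanges $0$ and $1/4$, and (I2) fails. Move $1/4$ to $1/4-\ep$, and $-5/12$ to $-5/12+\ep$. Both holes have length $\ep$.

The function $\hat\sig_{\phi_2}$ equals $1/3$ on $\{0\}\times(-3,0)$ and $-1/3$ on $\{1\}\times(-3,0)$. Orbits from the first interval end in $I_1$. Those from the second do so exactly when $u>-1/3$. Hence $Q_{21}=1-1/9$. The function $\hat\sig_{\phi_1}$ equals $1/3$ on $\{0\}\times(0,3)$ and $-1/3$ on $\{-1\}\times(0,3)$. These intervals end in $I_2$ and $I_1$ respectively, so $Q_{12}=1$. Thus $\mu_\ep(I_1)\to8/17$, whereas the hole ratio would give $1/2$.

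\section{Proofs of the main theorems}

We first state two propositions and deduce the theorems from them. The propositions are proved in \S\ref{S:tech}.

\subsection{Properties of the corrected densities}\label{S:props}

\begin{prop}[\textbf{Uniform estimates}]\label{P:unif}
There are $C$ and $\beta<1$ such that for all small $\ep\ge0$:
\begin{enumerate}
\item[(i)] $\|\L_\ep^nf\|\le C\beta^n\|f\|+C|f|_1$ for $f\in BV$ and $n\geq0$. The map $T_\ep$ has an ACIM, and the density of any ACIM has norm at most $C$.
\item[(ii)] If $w\in BV$ and $\int_{I_j}w=0$ for every $j$, then $\|w\|\le C\|w-\L_\ep w\|$.
\end{enumerate}
\end{prop}

\begin{prop}[\textbf{Corrected densities}]\label{P:corr}
There is $K$ with the following property. Write $\eta=\eta(K\ep)$. For small $\ep$ and each $i$, there are $S_i,r_i,\tilde r_i\in BV$ with
\[
(\L_\ep-1)(\phi_i+S_i)=r_i+\tilde r_i
\]
such that:
\begin{enumerate}
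\item[(i)] \emph{Size.} $|S_i|_1\le C\ep\log(1/\ep)$, $\|r_i\|\le C\eta$, $|\tilde r_i|_\infty\le C\ep$ and $\|\tilde r_i\|\le C$.
\item[(ii)] \emph{Support.} $S_i$ vanishes within distance $K_0\ep$ of $Z\setminus TZ$.
\end{enumerate}
If (S) holds, we may take $\tilde r_i=0$, and in addition:
\begin{enumerate}
\item[(iii)] \emph{Flow between components.} $\int_{I_j}r_i=\ep Q_{ij}+O(\ep\eta)$.
\item[(iv)] \emph{Distribution.} For $f$ as in Theorem~\ref{thm2},
\[
\int fS_i=\ep\sum_{\ga\in\Gamma}J_\ga(\phi_i)\sum_{n=1}^{N_\ga(\ep)}f(T^n\ga)+O(\eta).
\]
\end{enumerate}
\end{prop}

We also need to locate the holes. Suppose $y\in I_i$ and $\dist(y,Z)>K_0\ep$. Then $T$ and $T_\ep$ use the same branch index at $y$. The $T$-image of the $K_0\ep$-neighborhood of $y$ lies in $I_i$ and contains the $\lam K_0\ep$-neighborhood of $Ty$, hence contains $T_\ep y$. So $H$ lies within $K_0\ep$ of $Z$, and $\leb(H)\le C\ep$. Consequently
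\begin{equation}\label{E:flow}
\Big|\int_{I_j}(\L_\ep g-g)\Big|=\Big|\int g\,(1_{I_j}\circ T_\ep-1_{I_j})\Big|\le\int_H|g|\le C\ep|g|_\infty .
\end{equation}
In the situation of Remark~\ref{R:Q}, $S_i$ vanishes on $H$. Then $\int_{I_j}r_i=\mu_i(H_{ij})$ for $j\ne i$, and the remark follows from (iii).

\subsection{Proofs}

Put $\del=\ep\log(1/\ep)+\eta$. Recall from \eqref{E:eta} that $\ep\le C\eta$.

\begin{lemma}\label{L:reduce}
Suppose that $\Phi_i\in BV$ satisfy $|\Phi_i-\phi_i|_1\le C\del$ and $\|(\L_\ep-1)\Phi_i\|\le C\eta$. Then every fixed point $\psi\in BV$ of $\L_\ep$ can be written as
\[
\psi=\sum_ia_i\Phi_i+w,\qquad a\in\R^m,\quad \|w\|\le C\eta|a|.
\]
\end{lemma}

\begin{proof}
The matrix $(\int_{I_j}\Phi_i)$ is close to the identity, so we can choose $a$ to make $\int_{I_j}w=0$ for all $j$. Since $(1-\L_\ep)w=\sum a_i(\L_\ep-1)\Phi_i$, Proposition~\ref{P:unif}(ii) gives the bound.
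\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm1}}

Choose $l=O(\log(1/\ep))$ with $\beta^l\le\ep$, and set
\[
\Phi_i=\phi_i+S_i+\sum_{n=0}^{l-1}\L_\ep^n\tilde r_i .
\]
Since $|\L_\ep^n\tilde r_i|\le C\ep\L_\ep^n1\le C\ep$, the last sum is uniformly $O(\del)$. Also $(\L_\ep-1)\Phi_i=r_i+\L_\ep^l\tilde r_i$ has norm $O(\eta)$ by Proposition~\ref{P:unif}(i). So Lemma~\ref{L:reduce} applies.

There are no holes near $b$, by (P2). By continuity of the branches there are none near the other points of $Z\setminus H_0$. Thus $H$ lies within $K_0\ep$ of $H_0$. As $TZ\subset\{b\}\cup\bigcup_{n\ge1}T^n\C$, condition (I2) gives $H_0\subset Z\setminus TZ$. Hence $S_i=0$ on $H$. It follows that any fixed point $\psi\in BV$ satisfies
\[
\psi=a_1\phi_1+a_2\phi_2+O(\del|a|),
\]
both in $L^1$ and uniformly on $H$.

As in \cite{GHW}, invariance gives $\int_{H_{12}}\psi=\int_{H_{21}}\psi$. Therefore
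\[
a_1\mu_1(H_{12})-a_2\mu_2(H_{21})=O\big(\del|a|\leb(H)\big).
\]
By (I3), $\leb(H)\le C(\mu_1(H_{12})+\mu_2(H_{21}))$, so $a_1=\al_\ep(a_1+a_2)+O(\del|a|)$. Since $a_1+a_2=\int\psi+O(\del|a|)$, we get
\[
a=(\al_\ep,1-\al_\ep)\int\psi+O(\del|a|).
\]
If $\int\psi=0$, this forces $a=0$ and $\psi=0$, so the ACIM is unique. Taking $\psi=\phi_\ep$ gives the estimate. \qed

\subsubsection*{Proof of Theorem~\ref{thm2}}

Apply Lemma~\ref{L:reduce} with $\Phi_i=\phi_i+S_i$, and integrate $\sum a_ir_i=(1-\L_\ep)w$ over $I_j$. By Proposition~\ref{P:corr}(iii) and \eqref{E:flow},
\[
aQ=O(\eta|a|).
\]
If $\psi$ is the density of an ACIM, then $a_j=\int_{I_j}\psi+O(\del|a|)$. So $a$ is bounded, and any limit point as $\ep\to0$ is a probability vector $p$ with $pQ=0$. By the rank condition $p$ is unique, and $a\mapsto aQ$ is injective on vectors of sum zero.

For any fixed point $\psi\in BV$ we therefore have $a=tp+O(\eta|a|)$, where $t=\sum a_i$. In particular $|a|\le C|t|$. With $S_*=\sum p_iS_i$, this gives
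\[
\psi=t\big(\phi_*+S_*+O(\eta)\big)\quad\text{in }L^1 .
\]
If $\int\psi=0$, then $t=0$, which proves uniqueness. If $\psi=\phi_\ep$, then $t=1-\int S_*+O(\eta)$, because $|S_*|_1^2=O(\ep)$. Hence
\[
\phi_\ep=\phi_*+S_*-\phi_*\int S_*+O(\eta)\quad\text{in }L^1 .
\]
Proposition~\ref{P:corr}(i) gives the $L^1$ bound. Part (iv), applied to $f-\mu_*(f)$, gives \eqref{E:main}. \qed

\subsubsection*{Proof of Corollary~\ref{cor}}

For finite orbits, $N_\ga(\ep)=\log(1/\ep)/\chi_\ga+O(1)$ and $\eta=O(\ep)$. So (a) follows from \eqref{E:weights}.

For (b), let $0<r<1$. If $\eta(t)>t/r$, then $d(x_{\ga,n})\le t\Lam_{\ga,n}<r$ for some $\ga$ and $n$. This forces $n\log\lam\le\log(1/t)$. For given $\ga$ and $n$, it confines $\log(1/t)$ to an interval of length $\log^+(r/d(x_{\ga,n}))$. So the upper density of these values of $\log(1/t)$ tends to zero with $r$. For all other $t=K\ep$, the error in \eqref{E:weights} is $O(\ep/r)$. Since $N_\ga(\ep)\sim\log(1/\ep)/\chi_\ga$, the claim follows. \qed

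\subsubsection*{Proof of Theorem~\ref{thm3}}

Let $\theta$ be irrational. We work on $\R/\mathbb Z$, and let $P$ be the transfer operator of $\tau$. Put
\[
\del_n=\dist(\tau^nh,h)=\dist\big((3^n-1)\xi,\mathbb Z\big)>0,\qquad \xi=\tfrac13+\tfrac\theta6 .
\]
Call $n$ a \emph{record} if $\del_n<\del_k$ for $1\le k<n$. We claim that if $\inf\del_n=0$, then along the records
\begin{equation}\label{E:record}
|\mc R_\theta(\ep_n)|\sim\frac{3^{-n}}2=\frac{\ep_n}{4\del_n},\qquad\text{where }\ep_n=2\del_n3^{-n}.
\end{equation}

Since $T_\ep=\tau\bmod1$, the measure $\mu_\ep$ projects to Lebesgue measure. So if $f(x)=\phi_\ep(x-1)$ for $x\in[0,1)$, then $\phi_\ep(x)=1-f(x)$. Let $U_-=(h-\ep,h)$, $U_+=(h,h+\ep)$ and $U=U_-\cup U_+$. Invariance reads
\[
f=P(f+g),\qquad g=(1-f)1_{U_-}-f1_{U_+}.
\]
Here $\int g=0$, and $g$ has uniformly bounded variation. As $P$ divides variation by at least $3$, we have $|P^kg|_\infty\le C3^{-k}$. With $a=\int f=\mu_\ep(I_1)$, iteration and the identity $\int g=0$ give
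\begin{equation}\label{E:exact}
f-a=\sum_{k\ge1}P^kg,\qquad 1-2a=\frac1\ep\int_U(f-a).
\end{equation}

The function $P^kg$ is supported within $3^k\ep$ of $\tau^kh$. Take $\ep=\ep_n$ for a large record $n$. If $k<n$, then $(3^k+1)\ep<\del_n<\del_k$, so $P^kg=0$ on $U$. For fixed $j\ge1$, the support of $P^{n+j}g$ lies within $3^{j+1}\del_n$ of $\tau^jh\ne h$, so it also misses $U$ once $n$ is large. Hence
\[
f-a=P^ng+o(3^{-n})\quad\text{on }U .
\]
By \eqref{E:exact}, $a\to1/2$, and so $g=\mp1/2+o(1)$ on $U_\pm$. One of the two disjoint arcs $\tau^nU_\pm$ has center $h$ and radius $\del_n$, and so contains $U$. Thus $P^ng$ has constant sign on $U$ and modulus $3^{-n}(1/2+o(1))$. The second identity in \eqref{E:exact} now gives \eqref{E:record}.

Note that if $t_n$ decreases to $0$ and $\del_n<t_n$ infinitely often, then $\del_n<t_n$ for infinitely many records.

For (a), choose $t_n$ so that $\zeta(\ep)\le3^{-n}/n$ whenever $\ep\le t_n$. For every $N$, the set of $\theta$ with $\del_n<t_n$ for some $n\ge N$ is open and dense. Intersect these sets with the irrationals and apply \eqref{E:record}.

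For (b), take $t_n=(n\log n\log\log n)^{-1}$ for large $n$. Put $q_n=3^n-1$ and $E_n=\{\xi\in\R/\mathbb Z:\dist(q_n\xi,\mathbb Z)<t_n\}$. The set $E_k$ consists of $q_k$ arcs and $E_n$ has period $1/q_n$, so for $k<n$
\[
\leb(E_k\cap E_n)\le\leb(E_k)\leb(E_n)+\leb(E_n)\,q_k/q_n .
\]
The variance of $\sum_{n\le N}1_{E_n}$ is therefore at most a constant times its mean, which diverges. By Chebyshev's inequality, almost every $\xi$ lies in infinitely many $E_n$. Along the resulting records $\del_n n\log n\to0$, while $\log(1/\ep_n)\le C\max\{n,\log(1/\del_n)\}$. Hence $\del_n\log(1/\ep_n)\log\log(1/\ep_n)\to0$, and \eqref{E:record} settles the case $s\le1$.

Finally, $Z$ projects to $\{0\}\cup\tau^{-1}\{0\}$, and each $x_{\ga,n}$ projects to $\tau^n0=q_n\theta/2$. So
\[
d(x_{\ga,n})\ge\tfrac13\min\{\dist(q_n\theta/2,\mathbb Z),\ \dist(q_{n+1}\theta/2,\mathbb Z)\}.
\]
By the Borel--Cantelli lemma, for almost every $\theta$ and every $s'>1$ this is at least $1/(n(\log n)^{s'})$ for large $n$. Take $1<s'<s$, and apply \eqref{E:eta} and Theorem~\ref{thm1}. \qed

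\section{Proofs of the properties of the corrected densities}\label{S:tech}

Let $P_{k,\ep}g=(g/|T_{k,\ep}'|)\circ T_{k,\ep}^{-1}$, so that $\L_\ep f=\sum_kP_{k,\ep}(f1_{A_{k,\ep}})$. For $g$ of bounded variation, the product and chain rules give
\begin{equation}\label{E:deriv}
D(P_{k,\ep}g)=(T_{k,\ep})_*\Big(\frac{Dg}{T_{k,\ep}'}\Big)-P_{k,\ep}\Big(\frac{g\,T_{k,\ep}''}{(T_{k,\ep}')^2}\Big)dx .
\end{equation}
If $\xi_0$ is a diffeomorphism with $|\xi_0'|$ bounded below, Fubini's theorem gives
\begin{equation}\label{E:shift}
|g\circ\xi-g\circ\xi_0|_1\le C\|g\|\,|\xi-\xi_0|_\infty .
\end{equation}
In particular, $\L_\ep f\to\L_0f$ in $L^1$ for $f\in BV$.

\subsection{The transfer operators and the initial densities}

The arguments of this subsection adapt those of \cite{LY} and \cite{Baladi}.

\begin{proof}[Proof of Proposition~\ref{P:unif}]
(i) Fix $n$. For a word $\omega$ of length $n$, let $A_{\omega,\ep}$ be the closed interval of points from which $\omega$ is a path for $T_\ep$. Let $T_{\omega,\ep}$ be the corresponding composition of branches. Summing variations over the nondegenerate intervals gives
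\[
\|\L_\ep^nf\|\le\lam^{-n}\|f\|+C_n|f|_1+\sum_\omega\sum_{y\in\partial A_{\omega,\ep}}\frac{|f(y)|}{|T_{\omega,\ep}'(y)|},
\]
where $f(y)$ is a one-sided limit.

Let $X$ be the finite set of points from which a $T$-path of length less than $n$, possibly zero, leads to $\C$. If endpoints of $A_{\omega,\ep}$ accumulate at $x$ as $\ep\to0$, then $x\in X$ and $\omega$ is a path from $x$. Choose disjoint open intervals $W_x\ni x$ for $x\in X$. For small $\ep$ every endpoint lies in some $W_x$, and the weights $1/|T'_{\omega,\ep}(y)|$ of the endpoints in one $W_x$ add up to at most $3\Theta_n$. On $W_x$ we have $|f|\le|Df|(W_x)+|f|_1/\leb(W_x)$. Hence
\[
\|\L_\ep^nf\|\le(\lam^{-n}+3\Theta_n)\|f\|+C_n'|f|_1 .
\]
By (E) we can choose $n$ to make the first coefficient less than $1/2$. Iterating, and using $|\L_\ep f|_1\le|f|_1$, gives the inequality in (i).

By Helly's theorem the averages of $\L_\ep^n1$ have a limit point in $L^1$, which yields an ACIM. If $\psi$ is any invariant probability density and $f\in BV$, then $|\L_\ep^nf-\psi|_1\le|f-\psi|_1$. So $\psi$ is an $L^1$ limit of functions of norm at most $C$, and $\|\psi\|\le C$.

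(ii) Otherwise there are $\ep_l\to0$ and $w_l$, with zero integral on each $I_j$, such that $\|w_l\|=1$ and $\|w_l-\L_{\ep_l}w_l\|\to0$. Along a subsequence, $w_l$ converges in $L^1$ to a fixed point $w\in BV$ of $\L_0$. The positive and negative parts of each $w1_{I_j}$ are also fixed, so by (I1) $w$ is a linear combination of the $\phi_j$. Its integrals over the $I_j$ vanish, so $w=0$. For fixed $n$, part (i) now gives
\[
1=\|w_l\|\le\|\L_{\ep_l}^nw_l\|+o(1)\le C\beta^n+o(1),
\]
which is false for large $n$.
\end{proof}

From now on we fix $i$ and write $\phi=\phi_i$. For a free germ $\ga=(c,\vs)$, put $s_{\ga,n}=\vs\phi(\ga)/(T^n)'(\ga)$.

\begin{lemma}\label{L:jumps}
The measure $D\phi$ is the sum of $\phi'\,dx$ with $\phi'$ bounded, of atoms on $Z$, and of $\sum_{\ga\text{ free}}\sum_{n\ge1}s_{\ga,n}\del_{x_{\ga,n}}$. Under (S), $\phi'\in BV$.
\end{lemma}

\begin{proof}
Differentiate $\phi=\sum_kP_{k,0}(\phi1_{A_k})$ using \eqref{E:deriv}, and compare the three parts of the Lebesgue decomposition. The singular continuous part has total variation at most $\lam^{-1}$ times itself, so it vanishes.

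The atoms $t(x)$ at points $x\notin Z$ satisfy
\[
t(x)=\sum_{y\notin Z,\ Ty=x}\frac{t(y)}{T'(y)}+\sum_{\ga\text{ free},\ x_{\ga,1}=x}s_{\ga,1}.
\]
The first sum defines a contraction of $\ell^1(I\setminus Z)$. Since free orbits avoid $Z$, the unique solution is the one stated.

With $\mc Mf=\L_0(f/T')$, which contracts $L^1$ by $\lam^{-1}$, the absolutely continuous part is
\[
\phi'=-\sum_{n\ge0}\mc M^n\L_0\big(\phi T''/(T')^2\big).
\]
It is bounded because $|\mc M^nf|\le\lam^{-n}|f|_\infty\L_0^n1$. The proof of Proposition~\ref{P:unif}(i) applies to $\mc M$, whose weights are smaller, and gives $\|\mc M^nf\|\le\frac12\|f\|+C|f|_1$ for some $n$. Together with the contraction in $L^1$, this shows that the powers of $\mc M$ decay exponentially on $BV$. Under (S) we have $\phi T''/(T')^2\in BV$, so $\phi'\in BV$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:corr}}

We first describe the mass displaced in one step. We then follow it while it stays near $Z$, and afterwards along the orbits of the germs in $\Gamma$.

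\subsubsection*{The displaced mass}

Let $Y_y=1_{(y,\infty)}$. For free $\ga$ and $n\ge1$, let $y_{\ga,n}=T_{k,\ep}x_{\ga,n}$, where $x_{\ga,n}\in A_k$, and put
\[
\sig_{\ga,n+1}=s_{\ga,n+1}\big(Y_{y_{\ga,n}}-Y_{x_{\ga,n+1}}\big).
\]
Thus $\|\sig_{\ga,n}\|\le C/\Lam_{\ga,n}$ and $|\sig_{\ga,n}|_1\le C\ep/\Lam_{\ga,n}$ for $n\ge2$.

\begin{lemma}\label{L:source}
On $I$ we have
\[
(\L_\ep-1)\phi=\sig+\sum_{\ga\text{ free}}\sum_{n\ge1}\sig_{\ga,n}+\rho+\tilde\rho,
\]
with the following properties.
\begin{enumerate}
\item[(a)] $\sig$ is a sum of boundedly many terms $t1_W$, where $|t|\le C$ and $W\subset I$ is an interval within $C\ep$ of a point of $Z\cap TZ$.
\item[(b)] $\|\sig_{\ga,1}\|\le C$, and $\sig_{\ga,1}$ is supported within $C\ep$ of $x_{\ga,1}$.
\item[(c)] $\|\rho\|\le C\eta(K_0\ep)$, $|\tilde\rho|_\infty\le C\ep$ and $\|\tilde\rho\|\le C$. Both functions vanish outside $I_i$, except on a set of measure $O(\ep)$.
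\item[(d)] Under (S), $\|\tilde\rho\|\le C\ep$. The limit $\hat\sig_\phi$ exists and is a compactly supported step function, and near each $z\in Z$ we have $\sig(z+\ep u)=\hat\sig_\phi(z,u)+O(\ep)$ in $L^1(du)$. Also
\[
\sum_{l=1}^n\int_\R\sig_{\ga,l}=\ep J_\ga^0(\phi)+O(\ep^2+\ep/\Lam_{\ga,n}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $g_k=\phi1_{A_k}$,
\begin{equation}\label{E:split}
(\L_\ep-1)\phi=\sum_k(P_{k,\ep}-P_{k,0})g_k+\sum_kP_{k,\ep}\big(\phi(1_{A_{k,\ep}}-1_{A_k})\big).
\end{equation}
Let $t_{k,y}$ be the jump of $g_k$ at $y$. By Lemma~\ref{L:jumps},
\[
g_k/|T_k'|=h_k+\sum_yt_{k,y}Y_y/|T_k'(y)|,
\]
where $h_k$ is Lipschitz and $h_k'$ vanishes off $I_i\cap A_k$. So the first sum in \eqref{E:split} consists of the terms
\begin{equation}\label{E:type1}
\frac{t_{k,y}}{T_k'(y)}\big(Y_{T_{k,\ep}y}-Y_{T_ky}\big)
\end{equation}
together with
\[
\tilde\rho=\sum_k\Big[\Big(\frac{g_k}{|T_{k,\ep}'|}-\frac{g_k}{|T_k'|}\Big)\circ T_{k,\ep}^{-1}+h_k\circ T_{k,\ep}^{-1}-h_k\circ T_k^{-1}\Big].
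\]
By (P), $\tilde\rho$ satisfies the bounds in (c) and is supported within $C\ep$ of $I_i$. Under (S), the first term in the bracket has variation $O(\ep)$. The derivative of the remaining difference is $O(\ep)$ in $L^1$, by \eqref{E:shift} applied to $h_k'\in BV$. Hence $\|\tilde\rho\|\le C\ep$.

In the second sum, $1_{A_{k,\ep}}-1_{A_k}$ is the sum of $\vs(Y_{c_\ep}-Y_c)$ over the two endpoint germs $(c,\vs)$ of $A_k$, where $c_\ep$ is the perturbed endpoint. By Lemma~\ref{L:jumps}, the variation of $\phi$ on the open interval between $c$ and $c_\ep$ is at most
\[
C\ep+C\sum_{\ga,n:\ d(x_{\ga,n})\le K_0\ep}\Lam_{\ga,n}^{-1}\le C\eta(K_0\ep),
\]
since for each $\ga$ the sum is at most a constant times its first term. Replace $\phi$ and $T_{k,\ep}'$ by constants on this interval. This produces the terms
\begin{equation}\label{E:type2}
\frac{\vs\,\phi(c,\sgn(c_\ep-c))}{T_k'(c)}\big(Y_{T_{k,\ep}c_\ep}-Y_{T_{k,\ep}c}\big),
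\end{equation}
and an error $\rho$ of norm $O(\eta(K_0\ep))$, supported on boundedly many intervals of length $O(\ep)$.

By Lemma~\ref{L:jumps}, the terms \eqref{E:type1} with $y\notin Z$ add up to $\sum_\ga\sum_{n\ge2}\sig_{\ga,n}$. Each of the finitely many other terms \eqref{E:type1} and \eqref{E:type2} belongs to a branch $k$ and a point $z\in Z\cap A_k$. If $T_kz\in Z$, we put its restriction to $I$ into $\sig$. Otherwise the germ $\ga$ of $A_k$ at $z$ is free, and we put the term into $\sig_{\ga,1}$. This proves (a)--(c).

Under (S), in the coordinate $u$ at $T_kz$, the steps of these finitely many terms lie within $O(\ep)$ of $0$, $v_k(z)$ or $v_k(z)+T_k'(z)\dot c$. Their coefficients are constant for small $\ep$, except possibly in \eqref{E:type2} when $\dot c=0$, and then that term is $O(\ep)$ in $L^1(du)$. All other parts of the decomposition tend to zero uniformly on bounded $u$-intervals at $Z$. This proves the claim about $\hat\sig_\phi$. Finally, for free $\ga=(c,\vs)$, the term \eqref{E:type2} has integral $-\vs\ep\dot c\,\phi(c,\sgn\dot c)+O(\ep^2)$. The remaining terms attached to $\ga$ have integrals $-s_{\ga,n+1}(\ep v(T^n\ga)+O(\ep^2))$, $n\ge0$. Summing and comparing with \eqref{E:J0} completes (d).
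\end{proof}

\subsubsection*{Motion near $Z$}

Identify $(z,u)$ with $z+\ep u$. If $\ep|u|+K_0\ep<d(z)$, then $T_\ep$ acts at this point by a branch $k$ with $z\in A_k$. Write the image as $T_kz+\ep u'$. By (P), $|u'-T_k'(\xi)u|\le K_0$ for some $\xi$, so $|u'|\le K_0(|u|+1)$.

Fix $R_0\ge\max\{K_0,2K_0/(\lam-1)\}$ so large that $\sig$ is supported in $|u|\le R_0$. For points as above we then have:
\begin{enumerate}
\item[($*$)] If $|u|>R_0$, then $k$ is the branch of the germ $(z,\sgn u)$, the image of this germ is $(T_kz,\sgn u')$, and $|u'|\ge\frac{1+\lam}2|u|$.
\end{enumerate}
Next fix $R$ so large that an orbit needs more than $2\#Z+2$ steps to pass from $|u|\le R_0$ to $|u|>R$. Let $V$ be the set of points $(z,u)$ with $z\in Z$ and $|u|\le R$. A point of $V$ \emph{leaves through} $\ga$ in either of two cases:
\begin{itemize}
\item $T_kz\notin Z$, and $\ga$ is the free germ of $A_k$ at $z$;
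\item $T_kz\in Z$, $|u'|>R$, and $\ga=(z,\sgn u)$.
\end{itemize}
Otherwise it \emph{stays}. For an orbit that starts in $|u|\le R_0$, the germ in the second case is periodic. Indeed, by ($*$) it is the last of $2\#Z+1$ consecutive germs of an orbit over $Z$, and two of these must coincide.

Let $\mc K_\ep$ and $\mc E_{\ga,\ep}$ denote $\L_\ep$ preceded by restriction to the points that stay and to those that leave through $\ga$, respectively. Set
\[
F=\sum_{n\ge0}\mc K_\ep^n\sig,\qquad e_\ga=\mc E_{\ga,\ep}F .
\]
To bound these, take a term $t1_W$ of $\sig$ near $z$, and a path $\omega$ of length $n$ from $z$. The points of $W$ that follow $\omega$ and stay for $n$ steps form an interval. On it $1/|(T_\ep^n)'|\le(1+C\ep)^n\Lam_\omega^{-1}$, and by bounded distortion the variation of this function is at most a constant times its supremum. Summing over $\omega$,
\begin{equation}\label{E:inner}
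\|\mc K_\ep^n1_W\|\le C(1+C\ep)^n\Theta_n .
\end{equation}
By (E), $\|F\|$ and $\|e_\ga\|$ are uniformly bounded. The function $F$ is supported within $R\ep$ of $Z\cap TZ$, so $|F|_1\le C\ep$. Also
\begin{equation}\label{E:F}
(\L_\ep-1)F=-\sig+\sum_{\ga\in\Gamma}e_\ga .
\end{equation}
Each $e_\ga$ is supported within $C\ep$ of $x_{\ga,1}$. For periodic $\ga$ it lies on the side given by $T\ga$, in the region $|u|>R$.

Now assume (S). The same construction applies to $\hat T$ and $\hat\sig_\phi$, and gives operators $\mc K_0,\mc E_{\ga,0}$ and functions $\hat F,\hat e_\ga$. By \eqref{E:inner} with $\ep=0$, almost every point of the support of $\hat\sig_\phi$ eventually leaves. If it leaves through a free germ, it ends there. If it leaves through a periodic germ, then by ($*$) it ends in the same cycle. Put
\[
\tilde J_\ga=J_\ga^0(\phi)+\int\hat e_\ga\,du .
\]
Then $\tilde J_\ga=J_\ga(\phi)$ for free $\ga$, and the two quantities have the same sum over each periodic cycle.

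We claim that
\begin{equation}\label{E:exitmass}
\int e_\ga\,dx=\ep\int\hat e_\ga\,du+O(\ep^2).
\end{equation}
Work in the coordinate $u$. The branches $u\mapsto u'$ are within $O(\ep)$ of those of $\hat T$ in $C^1$, and the endpoints of the staying and leaving intervals move by $O(\ep)$. By \eqref{E:shift}, both $(\mc K_\ep-\mc K_0)\hat F$ and $(\mc E_{\ga,\ep}-\mc E_{\ga,0})\hat F$ are $O(\ep)$ in $L^1(du)$.

Let $\ell(g)$ be the $du$-integral of $g$ over the points whose $T_\ep$-orbits first leave through $\ga$. Then $|\ell(g)|\le\int|g|\,du$ and $\ell(g)=\int\mc E_{\ga,\ep}g\,du+\ell(\mc K_\ep g)$. Since $\hat\sig_\phi=\hat F-\mc K_0\hat F$,
\[
\ell(\hat\sig_\phi)=\int\mc E_{\ga,\ep}\hat F\,du+\ell\big((\mc K_\ep-\mc K_0)\hat F\big)=\int\hat e_\ga\,du+O(\ep).
\]
By Lemma~\ref{L:source}(d), $\int e_\ga\,du=\ell(\sig)=\ell(\hat\sig_\phi)+O(\ep)$. This proves \eqref{E:exitmass}.

\subsubsection*{Motion along the orbit of a germ}

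Fix $\ga\in\Gamma$ and drop it from the subscripts. If $\ga$ is periodic, set $\sig_n=0$ and $s_n=0$. For a large constant $K$, let $M$ be the largest integer such that
\[
K\ep\Lam_n<d(x_n)\quad\text{for all }1\le n\le M .
\]
For small $\ep$ we have $1\le M\le C\log(1/\ep)$. The inequality fails at $M+1$, so
\begin{equation}\label{E:M}
\Lam_M^{-1}\le K_0\Lam_{M+1}^{-1}\le K_0\eta .
\end{equation}
Define
\[
G_1=e_\ga+\sig_1,\qquad G_{n+1}=\L_\ep G_n+\sig_{n+1}\quad(1\le n<M).
\]

\begin{lemma}\label{L:transport}
There is $C_1$ such that the following holds if $K$ is large enough. For $n\le M$, the function $G_n$ is supported within $C_1\ep\Lam_n$ of $x_n$, in the component of $I\setminus Z$ containing $T^n\ga$, and at distance more than $K_0\ep$ from $Z\setminus\{x_n\}$. Moreover $\|G_n\|\le C/\Lam_n$, and hence $|G_n|_1\le C\ep$.
\end{lemma}

\begin{proof}
Let $a_1=C\ep$ bound the distance from $x_1$ on the support of $G_1$, and define
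\[
a_{n+1}=(\Lam_{n+1}/\Lam_n+K_0a_n)\,a_n+K_0\ep .
\]
Then $b_n=a_n/(\ep\Lam_n)$ satisfies $b_{n+1}\le(1+K_0a_n)b_n+K_0\lam^{-n}$. Put $C_1=3(b_1+K_0/(\lam-1))$, which does not depend on $K$. If $n\le M$ and $b_l\le C_1$ for all $l\le n$, then for large $K$
\[
\sum_{l\le n}a_l\le\frac{C_1\lam}{\lam-1}\,\ep\Lam_n\le\frac{C_1\lam\leb(I)}{(\lam-1)K}\le\frac1{K_0},
\]
and so $b_{n+1}\le C_1$. By induction these bounds hold for all $n\le M$.

Take also $K>C_1+K_0$, so that $a_n+K_0\ep<d(x_n)$. Suppose $G_n$ is supported within $a_n$ of $x_n$. For periodic $\ga$, suppose also that it lies on the side of $T^n\ga$, in $|u|>R_0$. Then $T_\ep$ acts on its support by the branch $k$ of $T^n\ga$. For free $\ga$ this is because $x_n\notin Z$, and for periodic $\ga$ it follows from ($*$). By (P) and ($*$), $G_{n+1}$ has the same properties. This proves the claims about supports.

For the variation, let $\nu_n=DG_n+s_n\del_{x_n}$, with total variation $|\nu_n|$. Since $\nu_n(\R)=s_n$, we have $|s_n|\le|\nu_n|$, so $\|G_n\|\le2|\nu_n|$ and $|G_n|_1\le2a_n|\nu_n|$. By \eqref{E:deriv} and the definition of $\sig_{n+1}$,
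\[
\nu_{n+1}=(T_{k,\ep})_*\Big(\frac{\nu_n}{T_{k,\ep}'}\Big)+\Big(\frac{s_n}{T_k'(x_n)}-\frac{s_n}{T_{k,\ep}'(x_n)}\Big)\del_{T_{k,\ep}x_n}-P_{k,\ep}\Big(\frac{G_nT_{k,\ep}''}{(T_{k,\ep}')^2}\Big)dx .
\]
Therefore $\Lam_{n+1}|\nu_{n+1}|\le(1+C(a_n+\ep))\Lam_n|\nu_n|$. As $\sum_{n\le M}(a_n+\ep)\le C$ and $|\nu_1|\le C$, we get $|\nu_n|\le C/\Lam_n$.
\end{proof}

\subsubsection*{Conclusion of the proof}

Fix $K$ as in Lemma~\ref{L:transport}, and set
\[
S_i=F+\sum_{\ga\in\Gamma}\sum_{n=1}^{M_\ga}G_{\ga,n}.
\]
The recursion for $G_{\ga,n}$ gives
\[
(\L_\ep-1)\sum_{n=1}^{M_\ga}G_{\ga,n}=\L_\ep G_{\ga,M_\ga}-e_\ga-\sum_{n=1}^{M_\ga}\sig_{\ga,n}.
\]
Adding \eqref{E:F} and the identity of Lemma~\ref{L:source}, we obtain $(\L_\ep-1)(\phi_i+S_i)=r_i+\tilde r_i$, where on $I$
\[
r_i=\rho+\sum_{\ga\in\Gamma}\Big(\L_\ep G_{\ga,M_\ga}+\sum_{n>M_\ga}\sig_{\ga,n}\Big),\qquad\tilde r_i=\tilde\rho .
\]
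Parts (i) and (ii) follow from Lemmas~\ref{L:source} and \ref{L:transport}, from \eqref{E:M}, and from the properties of $F$.

Now assume (S). Then $\|\tilde\rho\|\le C\ep$, so we absorb $\tilde\rho$ into $r_i$. Since $\L_\ep$ preserves integrals, Lemma~\ref{L:source}(d) and \eqref{E:exitmass} give
\begin{equation}\label{E:mass}
\int G_{\ga,n}=\ep\tilde J_\ga+O(\ep^2+\ep/\Lam_{\ga,n}),\qquad n\le M_\ga .
\end{equation}

To prove (iii), let $j\ne i$. The integrals over $I_j$ of $\rho$, $\tilde\rho$ and $\sum_{n>M_\ga}\sig_{\ga,n}$ are $O(\ep\eta)$, by Lemma~\ref{L:source}(c) and \eqref{E:M}. The function $G_{\ga,M_\ga}$ is uniformly $O(\eta)$ and is supported in the invariant set containing $\ga$. So \eqref{E:flow} and \eqref{E:mass} give
\[
\int_{I_j}\L_\ep G_{\ga,M_\ga}=\ep\tilde J_\ga1_{I_j}(\ga)+O(\ep\eta).
\]
Each periodic cycle lies in a single invariant set, so summing over $\ga$ yields $\ep Q_{ij}+O(\ep\eta)$. The case $j=i$ follows from $\int r_i=0$.

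To prove (iv), note that $f=f(T^n\ga)+O(\ep\Lam_{\ga,n})$ on the support of $G_{\ga,n}$. By \eqref{E:mass},
\[
\int fG_{\ga,n}=\ep\tilde J_\ga f(T^n\ga)+O(\ep^2\Lam_{\ga,n}+\ep/\Lam_{\ga,n}).
\]
These errors add up to $O(\ep)$ over $n\le M_\ga$, and $\int fF=O(\ep)$. Next, $\ep\Lam_{\ga,N_\ga}$ lies in $[1,K_0]$, while $\ep/(K_0\eta)\le\ep\Lam_{\ga,M_\ga}\le C$. Hence
\[
|M_\ga-N_\ga|\le C+C\log^+(\eta/\ep)\le C\eta/\ep,
\]
and replacing $M_\ga$ by $N_\ga$ costs $O(\eta)$. Finally, the sums $\sum_{n\le N_\ga}f(T^n\ga)$ for germs in one periodic cycle differ by $O(1)$. So replacing $\tilde J_\ga$ by $J_\ga(\phi_i)$ costs $O(\ep)$. This completes the proof of Proposition~\ref{P:corr}. \qed

\end{document}
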